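\documentclass[12pt]{amsart}
\usepackage{amssymb,tikz,hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{rem}[theorem]{Remark}
\newtheorem{innercustomthm}{{\bf Theorem}}
\newenvironment{customthm}[1]
{\renewcommand\theinnercustomthm{#1}\innercustomthm}{\endinnercustomthm}
\tikzset{anchorbase/.style={baseline={([yshift=-0.5ex]current bounding box.center)}}}

\newcommand{\kk}{\Bbbk}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\la}{\lambda}
\newcommand{\bfu}{\mathbf u}
\newcommand{\bfi}{\mathbf i}
\newcommand{\W}{\mathit{Web}}
\newcommand{\AW}{\mathit{Web}^{\bullet}}
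\newcommand{\WSch}{\mathit{wSchur}}
\newcommand{\Sy}{\mathfrak S}
\newcommand{\Lst}{\Lambda_{\mathrm{st}}}
\newcommand{\sM}{\mathsf M}
\newcommand{\sS}{\mathsf S}
\newcommand{\sX}{\mathsf X}
\newcommand{\ang}[1]{\langle #1\rangle}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\Par}{Par}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\col}{col}
\DeclareMathOperator{\lead}{lt}

\begin{document}
\title{Bases for affine and cyclotomic webs via bialgebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof, over any commutative ring, of the basis theorems of Song and Wang for the affine web category and its cyclotomic quotients. Modulo lower degree terms the strands form a commutative and cocommutative bialgebra, and straightening a dotted web amounts to multiplying matrices of polynomials. Linear independence is read off from permutation modules over degenerate Hecke algebras. The same argument identifies the cyclotomic web categories with the $W$-Schur categories.
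\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Webs with dots}

Homomorphisms between permutation modules of symmetric groups can be drawn as webs, built from merges, splits and crossings of thick strands. They form the polynomial web category $\W$ of \cite{BEEO}, a relative of the web category of \cite{CKM}. Each Hom-space of $\W$ has a basis of reduced chicken foot diagrams (CFDs), indexed by matrices of nonnegative integers with prescribed row and column sums.

Fix a commutative ring $\kk$. Our categories and functors are always $\kk$-linear. By allowing dots on the strands, Song and Wang \cite{SW1} obtained the affine web category $\AW$ and its cyclotomic quotients $\W_\bfu$, where $\bfu\in\kk^\ell$. Their central result is an explicit basis for each Hom-space.

\subsection{Goal}

We prove the affine and the cyclotomic basis theorems by one short argument, starting from the original presentation. No result of \cite{SW1} or of its sequel \cite{SW2} is used. Apart from textbook facts on symmetric groups and symmetric polynomials, we quote two things: the symmetric monoidal structure of the undotted category $\W$ (\S\ref{sec:web}), and the PBW theorem for degenerate Hecke algebras (\S\ref{sec:hecke}). Theorem~D also needs the tensor space of \cite{BK08}, which enters its statement.

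\subsection{The basis theorems}

We keep the lettering of \cite{SW1}. The strand of thickness $a$ carries endomorphisms $\omega_{a,r}$ for $1\le r\le a$. An \emph{elementary CFD} is a reduced CFD in which each leg carries a product of these, recorded by a partition; see \S\ref{sec:cfd}. Let $\Lst(m)$ denote the set of compositions of $m$ with positive parts.

\begin{customthm}{\bf A}[Theorem~\ref{thm:end}]
The algebra $\End_{\AW}(a)$ is the polynomial ring over $\kk$ on $\omega_{a,1},\dots,\omega_{a,a}$.
\end{customthm}

\begin{customthm}{\bf B}[Theorem~\ref{thm:basis}]
For $\la,\mu\in\Lst(m)$, the elementary CFDs from $\mu$ to $\la$ form a $\kk$-basis of $\Hom_{\AW}(\mu,\la)$.
\end{customthm}

\begin{customthm}{\bf C}[Theorem~\ref{thm:cyc}]
For $\bfu\in\kk^\ell$ and $\la,\mu\in\Lst(m)$, the elementary CFDs from $\mu$ to $\la$ whose partitions all have fewer than $\ell$ parts form a $\kk$-basis of $\Hom_{\W_\bfu}(\mu,\la)$.
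\end{customthm}

Our proof shows at the same time that these Hom-spaces are those between permutation modules over the affine or cyclotomic Hecke algebra. This yields the isomorphism in \cite[Theorem~D]{SW1}.

\begin{customthm}{\bf D}[Theorem~\ref{thm:wschur}]
The categories $\W_{-\bfu}$ and $\WSch_\bfu$ are isomorphic.
\end{customthm}

\subsection{From diagrams to matrices}

The main obstacle to spanning is that merging two legs creates a balloon with dots on both sides, which must be rewritten in terms of dots on a single leg. We avoid rewriting individual diagrams. Summed over all thicknesses, the merge-split relation is the axiom of a bialgebra, and the dot is an endomorphism of this bialgebra. Consequently each matrix $F$ of polynomials in one variable defines a generating function $\ang F$ of decorated CFDs, and modulo lower degree terms
\[
\ang F\ang G=\ang{FG}.
\]
Every diagram is a coefficient in a product of such generating functions, hence in a single one. This gives a spanning set.

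For linear independence we let webs act on permutation modules. Only one defining relation calls for a computation, and it follows from a Wick formula in the affine Hecke algebra. The leading terms of our spanning set are orbit sums of monomials, so they are visibly independent. Elementary CFDs enter only at the end, through the change of basis from monomial to elementary symmetric polynomials.

\subsection{Earlier works}

In \cite{SW1}, spanning is proved by straightening, based on a series of derived relations and a fourfold induction for balloons. Independence uses generic Verma modules and a second presentation in characteristic zero. The cyclotomic case is completed in \cite{SW2}, by way of cyclotomic Schur categories and the cellular bases of \cite{DJM98}. That paper also constructs a faithful polynomial representation in the affine case.

The closest work to ours is that of Brundan and Ivanov \cite{BI}. They reprove the affine results using modules induced to the degenerate affine Hecke algebra. Their presentation allows all symmetric polynomials on the strands and is then shown to be equivalent to the original one. They do not treat cyclotomic quotients. Davidson, Kujawa and Muth \cite{DKM} prove basis theorems for a generalization involving Frobenius superalgebras, over domains of characteristic zero, using representations of $\mathfrak{gl}_n(A)$.

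Several of our tools are known. The permutation module realization and its double coset description appear in \cite{BI}, and in \cite{MS} in the quantum case. The matrix calculus for commutative and cocommutative bialgebras is standard in the theory of PROPs \cite{Pi,WW}; see \cite{KS} for graded bialgebras. Taking coefficients of a generic matrix is a classical device for Schur algebras \cite{Gr}. Lemma~\ref{lem:wick} is in the spirit of the normal ordering used for Capelli identities \cite{Ok}. Lemma~\ref{lem:g} is a Hecke algebra counterpart of the balloon relation of \cite[\S2.5]{SW1}. What we add is the use of the matrix calculus in place of straightening, the direct check of the dot-crossing relation, and the resulting uniform proof for all levels.

\subsection{Organization}

Section~\ref{sec:def} recalls the category $\AW$. Theorems A and B are proved in Section~\ref{sec:basis}, and Theorems C and D in Section~\ref{sec:cyc}.

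\section{The affine web category}\label{sec:def}

In this section we fix notation and pass to the associated graded category.

\subsection{Definition of $\AW$}

For compositions $\la,\mu$, let $\Mat_{\la,\mu}$ be the set of matrices over $\N$ with row sums $\la$ and column sums $\mu$. Diagrams are read from bottom to top, and $\div$ denotes reflection in a horizontal line.

\begin{definition}[\cite{SW1}]
The strict monoidal category $\AW$ has generating objects $a\ge1$ and generating morphisms
\[
\sM_{a,b}=
\begin{tikzpicture}[anchorbase,scale=.8]
\draw[thick] (-.25,-.35)--(0,0)--(.25,-.35);
\draw[line width=1.6pt] (0,0)--(0,.4);
\node at (-.3,-.58){$\scriptstyle a$};\node at (.3,-.55){$\scriptstyle b$};
\end{tikzpicture},\quad
\sS_{a,b}=
\begin{tikzpicture}[anchorbase,scale=.8]
\draw[thick] (-.25,.35)--(0,0)--(.25,.35);
\draw[line width=1.6pt] (0,0)--(0,-.4);
\node at (-.3,.55){$\scriptstyle a$};\node at (.3,.58){$\scriptstyle b$};
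\end{tikzpicture},\quad
\sX_{a,b}=
\begin{tikzpicture}[anchorbase,scale=.8]
\draw[thick] (-.3,-.35)--(.3,.4);\draw[thick] (.3,-.35)--(-.3,.4);
\node at (-.3,-.58){$\scriptstyle a$};\node at (.3,-.55){$\scriptstyle b$};
\end{tikzpicture},\quad
\omega_a=
\begin{tikzpicture}[anchorbase,scale=.8]
\draw[line width=1.2pt] (0,-.35)--(0,.4);\fill (0,.03) circle (.1);
\node at (0,-.58){$\scriptstyle a$};
\end{tikzpicture}.
\]
Strands of thickness $0$ are erased, so a generator with an index $0$ is an identity. The relations are the following, together with their reflections under $\div$:
\begin{gather}
\sM_{a+b,c}(\sM_{a,b}\otimes1_c)=\sM_{a,b+c}(1_a\otimes\sM_{b,c}),\label{R1}\\
\sS_{b,d}\sM_{a,c}=\sum(\sM_{p,q}\otimes\sM_{r,s})(1_p\otimes\sX_{r,q}\otimes1_s)(\sS_{p,r}\otimes\sS_{q,s}),\label{R2}\\
\sM_{a,b}\sS_{a,b}=\tbinom{a+b}{a}1_{a+b},\label{R3}\\
(\omega_b\otimes1_a)\sX_{a,b}=\sum_{t=0}^{\min(a,b)}t!\,D_t,\label{R4}\\
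\sS_{a,b}\,\omega_{a+b}=(\omega_a\otimes\omega_b)\sS_{a,b},\label{R5}\\
\sM_{(1^a)}\,\omega_1^{\otimes a}\,\sS_{(1^a)}=a!\,\omega_a.\label{R6}
\end{gather}
In \eqref{R2} we assume $a+c=b+d$ and sum over
$\left(\begin{smallmatrix}p&q\\r&s\end{smallmatrix}\right)\in\Mat_{(b,d),(a,c)}$. In \eqref{R4},
\[
D_t=(\sM_{t,b-t}\otimes\sM_{a-t,t})\bigl(1_t\otimes\sX_{a-t,b-t}(1_{a-t}\otimes\omega_{b-t})\otimes1_t\bigr)(\sS_{t,a-t}\otimes\sS_{b-t,t}).
\]
For a composition $\gamma$ of $a$, the iterated merge and split are written $\sM_\gamma\colon\gamma\to a$ and $\sS_\gamma\colon a\to\gamma$.
\end{definition}

There are no nonzero morphisms between objects of different total thickness.

\subsection{The web category}\label{sec:web}

Omitting the dots and \eqref{R4}--\eqref{R6} gives $\W$. We use the following consequences of \eqref{R1}--\eqref{R3}, from \cite[(4.30)--(4.33)]{BEEO}. The crossings satisfy $\sX_{b,a}\sX_{a,b}=1$ and the braid relation, merges and splits slide through crossings, and
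\begin{equation}\label{comm}
\sM_{b,a}\sX_{a,b}=\sM_{a,b},\qquad \sX_{a,b}\sS_{a,b}=\sS_{b,a}.
\end{equation}
In particular the crossings make $\W$ a symmetric monoidal category.

\subsection{Chicken foot diagrams}\label{sec:cfd}

Let $A=(a_{ij})\in\Mat_{\la,\mu}$, and let $\phi_{ij}\in\End(a_{ij})$. The \emph{decorated reduced CFD} $[A;(\phi_{ij})]\colon\mu\to\la$ is built from the bottom as follows. Split each $\mu_j$ into legs $a_{1j},a_{2j},\dots$ and apply $\phi_{ij}$ to the leg $a_{ij}$. Then permute the legs, with no two crossing twice, and merge $a_{i1},a_{i2},\dots$ into $\la_i$. We write $\mu^A$ and $\la^A$ for the sequences of legs before and after the permutation.

We use two kinds of decoration. Let $\Par_a$ be the set of partitions with all parts at most $a$. For $0\le r\le a$ and $\nu\in\Par_a$, put
\[
\omega_{a,r}=\sM_{r,a-r}(\omega_r\otimes1_{a-r})\sS_{r,a-r},\qquad
\omega_{a,\nu}=\omega_{a,\nu_1}\omega_{a,\nu_2}\cdots.
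\]
For a sequence $\gamma=(\gamma_0,\gamma_1,\dots)$ in $\N$ with sum $|\gamma|=a$, put
\[
\xi_\gamma=\sM_\gamma\,(1_{\gamma_0}\otimes\omega_{\gamma_1}\otimes\omega_{\gamma_2}^2\otimes\omega_{\gamma_3}^3\otimes\cdots)\,\sS_\gamma\in\End(a).
\]
An \emph{elementary CFD} has some $\omega_{a,\nu}$ on each leg, and a \emph{monomial CFD} has some $\xi_\gamma$ on each leg. For $1\le\ell\le\infty$, such a diagram has \emph{level $\ell$} if each $\nu$ has fewer than $\ell$ parts, respectively if each $\gamma$ has $\gamma_k=0$ for all $k\ge\ell$. Level $\infty$ imposes no condition.

\subsection{Relations modulo lower degree terms}

Give $\omega_a$ degree $a$ and the other generators degree $0$. The spans of the diagrams of degree at most $d$, for $d\in\N$, filter $\AW$ compatibly with composition and tensor product. The associated graded category $\gr\AW$ is generated by the classes of the generators, for which we keep the same names.

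The homogeneous relations remain valid in $\gr\AW$. In \eqref{R4} only $D_0=\sX_{a,b}(1_a\otimes\omega_b)$ survives. So dots also slide through crossings, and \emph{$\gr\AW$ is symmetric monoidal}.

\section{Basis for $\AW$}\label{sec:basis}

This section proves Theorems A and B. The Hecke algebra arguments are written so as to cover the cyclotomic case as well.

\subsection{The statements}

\begin{theorem}\label{thm:basis}
For $\la,\mu\in\Lst(m)$, the elementary CFDs from $\mu$ to $\la$ form a basis of $\Hom_{\AW}(\mu,\la)$.
\end{theorem}

\begin{theorem}\label{thm:end}
The algebra $\End_{\AW}(a)$ is the polynomial ring on $\omega_{a,1},\dots,\omega_{a,a}$.
\end{theorem}

We find a spanning set in \S\ref{sec:span}, construct a representation in \S\S\ref{sec:hecke}--\ref{sec:rep}, and compare the two in \S\ref{sec:lead}.

\subsection{A spanning set}\label{sec:span}

Let $R$ be a polynomial ring over $\kk$ in countably many variables. We adjoin to $R\otimes\gr\AW$ the formal direct sum $B$ of the strands of thickness $0,1,2,\dots$. Precisely, a morphism $B^{\otimes p}\to B^{\otimes n}$ is an array $\theta$ with entries
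\[
\theta_{\la\mu}\in R\otimes\gr\Hom_{\AW}(\mu,\la)\qquad(\la\in\N^n,\ \mu\in\N^p).
\]
Since $\theta_{\la\mu}=0$ unless $|\la|=|\mu|$, composing arrays involves only finite sums. The objects $B^{\otimes n}$ form a symmetric monoidal category.

The merges and splits are the entries of morphisms $\sM\colon B\otimes B\to B$ and $\sS\colon B\to B\otimes B$. Relations \eqref{R1}, \eqref{R2} and \eqref{comm} say that \emph{$B$ is a commutative and cocommutative bialgebra}. The unit and counit are the inclusion of, and the projection onto, the strand of thickness $0$.

By commutativity and cocommutativity, $\sM$ and $\sS$ are bialgebra maps. So the set $E$ of bialgebra endomorphisms of $B$ is closed under the convolution $\phi*\psi=\sM(\phi\otimes\psi)\sS$, which is associative and commutative. Composition distributes over convolution, because the elements of $E$ commute with $\sM$ and $\sS$. Thus $E$ is a semiring, with convolution as its addition.

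For $c\in R$, let $\ang c\in E$ act on the strand $a$ by the scalar $c^a$, where $0^0=1$. Then $\ang0$ and $\ang1$ are the zero and the identity of $E$, and $\ang c\ang{c'}=\ang{cc'}$. By \eqref{R3} and the binomial theorem, $\ang c*\ang{c'}=\ang{c+c'}$. By \eqref{R5}, the dots $\omega_a$ form an element $\ang x\in E$, and it commutes with every $\ang c$. We obtain a homomorphism of semirings $R[x]\to E$, $f\mapsto\ang f$. For $f=\sum_kc_kx^k$, the definition of convolution shows that $\ang f$ acts on the strand $a$ by
\begin{equation}\label{f}
\ang f_a=\sum_{|\gamma|=a}c_0^{\gamma_0}c_1^{\gamma_1}c_2^{\gamma_2}\cdots\,\xi_\gamma .
\end{equation}

Now let $F=(f_{ij})$ be an $n\times p$ matrix over $R[x]$. Define $\ang F\colon B^{\otimes p}\to B^{\otimes n}$ by splitting each input into $n$ legs, applying $\ang{f_{ij}}$ to the $i$th leg of the $j$th input, and merging all the $i$th legs into the $i$th output. Its entries are
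\begin{equation}\label{F}
\ang F_{\la\mu}=\sum_{A\in\Mat_{\la,\mu}}\bigl[A;(\ang{f_{ij}}_{a_{ij}})\bigr].
\end{equation}

\begin{lemma}\label{lem:matrix}
We have $\ang F\ang G=\ang{FG}$ whenever the product $FG$ is defined.
\end{lemma}

\begin{proof}
In the middle of $\ang F\ang G$, for each index $j$, an iterated merge is followed by an iterated split. The bialgebra axiom replaces this by a complete bipartite graph, with the splits below and the merges above. The labels $\ang{g_{jk}}$ and $\ang{f_{ij}}$ are bialgebra maps, so they slide through these splits and merges onto the new edges. Now input $k$ is joined to output $i$ by one path for each $j$, labelled $\ang{f_{ij}g_{jk}}$. By (co)associativity and (co)commutativity, these parallel paths combine into one leg. Its label is their convolution $\ang{\sum_jf_{ij}g_{jk}}$.
\end{proof}

\begin{proposition}\label{prop:span}
The monomial CFDs from $\mu$ to $\la$ span $\gr\Hom_{\AW}(\mu,\la)$.
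\end{proposition}

\begin{proof}
Write a given diagram as $h_1\cdots h_r$, where each $h_i\colon\kappa^i\to\kappa^{i-1}$ is an identity or a generator tensored with identities. By \eqref{F}, $h_i$ is the $(\kappa^{i-1},\kappa^i)$ entry of $\ang{F_i}$, where $F_i$ is a block sum of identity matrices and at most one of
\[
\begin{pmatrix}1&1\end{pmatrix},\qquad
\begin{pmatrix}1\\1\end{pmatrix},\qquad
\begin{pmatrix}0&1\\1&0\end{pmatrix},\qquad
\begin{pmatrix}x\end{pmatrix}.
\]
These blocks give a merge, a split, a crossing and a dot, respectively.

For $0<i<r$, let $Z_i=\operatorname{diag}(z_{i1},z_{i2},\dots)$ have one row for each part of $\kappa^i$, the $z_{ij}$ being distinct variables of $R$. Then $\ang{Z_i}$ is diagonal and acts on the summand $\kappa$ by the monomial $z_i^\kappa=\prod_jz_{ij}^{\kappa_j}$. Hence $h_1\cdots h_r$ is the coefficient of $\prod_iz_i^{\kappa^i}$ in the $(\la,\mu)$ entry of
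\[
\ang{F_1}\ang{Z_1}\ang{F_2}\cdots\ang{Z_{r-1}}\ang{F_r}=\ang{F_1Z_1F_2\cdots Z_{r-1}F_r}.
\]
By \eqref{f} and \eqref{F}, this entry is an $R$-linear combination of monomial CFDs. So each of its coefficients is a $\kk$-linear combination of them.
\end{proof}

\begin{example}
On the strand of thickness $2$, the coefficient of $z_1z_2$ in
\[
\ang{1+z_1x}\ang{1+z_2x}=\ang{1+(z_1+z_2)x+z_1z_2x^2}
\]
gives $\xi_{(1,1)}^2=\xi_{(1,0,1)}+2\xi_{(0,2)}$ in $\gr\AW$. This is the diagrammatic form of $(x_1+x_2)^2=(x_1^2+x_2^2)+2x_1x_2$.
\end{example}

\subsection{Degenerate Hecke algebras}\label{sec:hecke}

The degenerate affine Hecke algebra $\widehat H_m$ is generated by $\kk\Sy_m$ and commuting elements $x_1,\dots,x_m$, subject to
\[
s_ix_is_i=x_{i+1}+s_i,\qquad s_ix_j=x_js_i\quad(j\ne i,i+1).
\]
Thus $s_i$ commutes with every polynomial symmetric in $x_i$ and $x_{i+1}$. There is an anti-involution $\dagger$ fixing all $s_i$ and $x_i$. For $\bfu\in\kk^\ell$, let $H_{m,\bfu}$ be the quotient by the two-sided ideal generated by $\prod_j(x_1-u_j)$.

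From now on $H$ denotes either $H_{m,\bfu}$ or $\widehat H_m$; in the second case we put $\ell=\infty$. The PBW theorem states that
\begin{equation}\label{pbw}
\{wx_1^{\alpha_1}\cdots x_m^{\alpha_m}\mid w\in\Sy_m,\ 0\le\alpha_i<\ell\}\ \text{ is a basis of }H.
\end{equation}
See \cite[Theorem~3.2.2]{Kle} and \cite[Lemma~3.5]{BK08} for $\kk=\C$. The general case follows: these elements always span, they are independent over the ring $\Z[u_1,\dots,u_\ell]\subset\C$ with algebraically independent $u_j$ (over $\Z$ if $\ell=\infty$), and one changes base.

Filter $H$ by degree in the $x_i$. In $\gr H$ the permutations simply permute the $x_i$, and $x_1^\ell=0$ if $\ell<\infty$. So \eqref{pbw} gives
\[
\overline H:=\gr H=P\rtimes\Sy_m,\qquad P=\kk[x_1,\dots,x_m]/(x_1^\ell,\dots,x_m^\ell),
\]
with no quotient taken if $\ell=\infty$.

For disjoint subsets $I,J\subseteq\{1,\dots,m\}$ of sizes $a,b$, put
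\[
Y^I_J=w\,x_{a+1}\cdots x_{a+b}\,w^{-1},
\]
where $w\in\Sy_m$ sends $\{1,\dots,a\}$ to $I$ and $\{a+1,\dots,a+b\}$ to $J$. The choice of $w$ does not matter, since $x_{a+1}\cdots x_{a+b}$ commutes with $\Sy_a\times\Sy_b\times\Sy_{m-a-b}$. Write $Y_J=Y^\emptyset_J$, and use $+$ and $-$ for adding and removing elements of sets. For $g\in\Sy_m$ and distinct $i,k\notin I\cup J$ we have
\begin{equation}\label{Y}
gY^I_Jg^{-1}=Y^{gI}_{gJ},\qquad
Y^I_JY^{I\cup J}_k=Y^I_{J+k},\qquad
Y^I_k=Y^{I+i}_k+(i\,k).
\end{equation}
The first two identities are immediate, and the third is a conjugate of $s_{a+1}x_{a+1}s_{a+1}=x_{a+2}+s_{a+1}$.

A \emph{matching} between $I$ and $J$ is a product $\pi$, possibly empty, of disjoint transpositions $(i\,j)$ with $i\in I$ and $j\in J$. Let $J^\pi$ be the set of points of $J$ fixed by $\pi$.

\begin{lemma}[Wick formula]\label{lem:wick}
We have $Y_J=\sum_\pi\pi\,Y^I_{J^\pi}$, summed over all matchings between $I$ and $J$.
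\end{lemma}

\begin{proof}
By induction on $|I|$, it suffices to show that for $i\notin I\cup J$ and $K=I+i$,
\begin{equation}\label{step}
Y^I_J=Y^K_J+\sum_{j\in J}(i\,j)\,Y^K_{J-j}.
\end{equation}
This is clear for $J=\emptyset$. Assume it for $J$, and let $k\notin K\cup J$. By \eqref{Y},
\begin{align*}
Y^I_{J+k}&=Y^I_JY^{K\cup J}_k+(i\,k)Y^I_J,\\
Y^K_{J-j}Y^{K\cup J}_k&=Y^K_{J+k-j}-(j\,k)Y^K_{J-j}\qquad(j\in J).
\end{align*}
Substitute \eqref{step} for both occurrences of $Y^I_J$ in the first line, and use the second line. The result is
\[
Y^I_{J+k}=Y^K_{J+k}+\sum_{j\in J+k}(i\,j)Y^K_{J+k-j}
+\sum_{j\in J}\bigl((i\,k)(i\,j)-(i\,j)(j\,k)\bigr)Y^K_{J-j}.
\]
The last sum vanishes because $(i\,k)(i\,j)=(i\,j)(j\,k)$.
\end{proof}

\subsection{A representation on permutation modules}\label{sec:rep}

For $\mu\in\Lst(m)$, let $\sigma_\mu$ be the sum of the elements of the Young subgroup $\Sy_\mu$. As $H$ is a free left $\kk\Sy_m$-module, the right $H$-module $M^\mu=\sigma_\mu H$ is isomorphic to $\kk\otimes_{\kk\Sy_\mu}H$. It consists of all $v\in H$ with $gv=v$ for $g\in\Sy_\mu$.

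To a generator tensored with identities, going from $\mu$ to $\la$, we assign a homomorphism $M^\mu\to M^\la$:
\begin{itemize}
\item a split acts by the inclusion;
\item a merge acts by $v\mapsto\sum_{g\in\Sy_\la/\Sy_\mu}gv$;
\item a crossing acts by the permutation that exchanges the two blocks of positions, preserving the order within each;
\item a dot on the block $\{p+1,\dots,p+a\}$ acts by $x_{p+1}\cdots x_{p+a}$.
\end{itemize}
All of these are left multiplications.

For $A\in\Mat_{\la,\mu}$, let $d_A\in\Sy_m$ be the permutation defined by the crossings of the legs, and put $\Sy_A=\Sy_{\mu^A}$. Recall that the $d_A$ represent the double cosets $\Sy_\la\backslash\Sy_m/\Sy_\mu$, and that
\[
\Sy_\mu\cap d_A^{-1}\Sy_\la d_A=\Sy_A=d_A^{-1}\Sy_{\la^A}d_A .
\]
If the decorations of a CFD of shape $A$ together act by an $\Sy_A$-invariant polynomial $p$, then the CFD sends $\sigma_\mu$ to
\begin{equation}\label{value}
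\sum_{g\in\Sy_\la/\Sy_{\la^A}}g\,d_A\,p\,\sigma_\mu .
\end{equation}
Over $\Q$ this equals $|\Sy_A|^{-1}\sigma_\la d_Ap\,\sigma_\mu$.

\begin{proposition}\label{prop:rep}
These rules define a functor $\Phi$, with $\Phi(\mu)=M^\mu$, from the full subcategory of $\AW$ on $\Lst(m)$ to right $H$-modules.
\end{proposition}

\begin{proof}
We must check the interchange law and the relations \eqref{R1}--\eqref{R6} with their reflections, in every position. The interchange law holds because elements supported on disjoint intervals of positions commute. A relation with source $\mu\in\Lst(n)$ amounts to an identity $z\sigma_\mu=0$ in $\widehat H_n$ defined over $\Z$; shifting the indices and mapping to $H$ then gives it in every position. By \eqref{pbw} we may check such an identity over $\Q$.

Both sides of \eqref{R1} send $\sigma_{(a,b,c)}$ to $\sigma_{(a+b+c)}$, and both sides of its reflection are inclusions. By \eqref{value}, relation \eqref{R2} is the decomposition of $\Sy_{a+c}$ into double cosets. Relation \eqref{R3} counts the cosets of $\Sy_a\times\Sy_b$. Relation \eqref{R5}, its reflection and \eqref{R6} hold because $x_1\cdots x_n$ commutes with $\Sy_n$.

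It remains to treat \eqref{R4}. Let $\mu=(a,b)$ and $\la=(b,a)$. Put $I=\{1,\dots,a\}$ and $J=\{a+1,\dots,a+b\}$, and let $w$ be the permutation assigned to $\sX_{a,b}$. The left side of \eqref{R4} sends $\sigma_\mu$ to
\[
x_1\cdots x_b\,w\,\sigma_\mu=\frac1{a!\,b!}\,\sigma_\la w\,Y_J\,\sigma_\mu
=\frac1{a!\,b!}\sum_\pi\sigma_\la w\,\pi\,Y^I_{J^\pi}\,\sigma_\mu ,
\]
by Lemma~\ref{lem:wick}. A summand does not change when $\pi$ is conjugated by $\Sy_\mu$. So the $t!\binom at\binom bt$ matchings with $t$ transpositions contribute equally.

Choose $\pi$ to match the first $t$ points of $I$ with the last $t$ points of $J$. Then $Y^I_{J^\pi}=p_t:=x_{a+1}\cdots x_{a+b-t}$. Let $d_t$ be the permutation of the legs of $D_t$. Both $w\pi$ and $d_t$ send $\{1,\dots,t\}\cup J^\pi$ onto $\{1,\dots,b\}$, so $\sigma_\la w\pi=\sigma_\la d_t$. Therefore
\[
x_1\cdots x_b\,w\,\sigma_\mu=\sum_t t!\,\frac{\sigma_\la\,d_t\,p_t\,\sigma_\mu}{t!^2\,(a-t)!\,(b-t)!}.
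\]
By \eqref{value}, the fraction is the image of $\sigma_\mu$ under $D_t$. This proves \eqref{R4}. Applying $\dagger$ turns the left side into $w^{-1}x_1\cdots x_b\,\sigma_\la$, and the fraction into the image of $\sigma_\la$ under $D_t^\div$. This proves the reflected relation.
\end{proof}

\subsection{Leading terms and linear independence}\label{sec:lead}

Let $H_{\la\mu}$ be the set of $h\in H$ with $ghg'=h$ for all $g\in\Sy_\la$ and $g'\in\Sy_\mu$. Define $\overline H_{\la\mu}\subseteq\overline H$ in the same way. Evaluation at $\sigma_\mu$ identifies $\Hom_H(M^\mu,M^\la)$ with $H_{\la\mu}$. A diagram of degree $d$ sends $\sigma_\mu$ to an element of degree at most $d$. So $\Phi$ induces a \emph{leading term} map
\begin{equation}\label{lt}
\lead\colon\gr\Hom_{\AW}(\mu,\la)\longrightarrow\gr H_{\la\mu}\hookrightarrow\overline H_{\la\mu}.
\end{equation}
It is computed by applying the rules of \S\ref{sec:rep} inside $\overline H$.

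\begin{proposition}\label{prop:lead}
The leading terms of the monomial CFDs of level $\ell$ from $\mu$ to $\la$ form a basis of $\overline H_{\la\mu}$. So do those of the elementary CFDs of level $\ell$.
\end{proposition}

\begin{proof}
Write $h\in\overline H$ as $\sum_wwh_w$ with $h_w\in P$. Then $h\in\overline H_{\la\mu}$ if and only if $h_{gwg'}=g'^{-1}h_wg'$ for all $g\in\Sy_\la$, $g'\in\Sy_\mu$ and $w\in\Sy_m$. Hence $h\mapsto(h_{d_A})_A$ is an isomorphism
\begin{equation}\label{mackey}
\overline H_{\la\mu}\cong\bigoplus_{A\in\Mat_{\la,\mu}}P^{\Sy_A}
=\bigoplus_{A\in\Mat_{\la,\mu}}\ \bigotimes_{i,j}\mathrm{Sym}^{<\ell}_{a_{ij}} .
\end{equation}
Here $\mathrm{Sym}^{<\ell}_a$ consists of the symmetric polynomials in $a$ variables of degree less than $\ell$ in each variable. The element \eqref{value} corresponds to $p$ in the summand $A$, because the products $gd_Ag'$ occurring in it run once through the double coset.

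In $\overline H$, let $v$ be fixed by the permutations of a block of size $a$. On that block, $\xi_\gamma$ sends $v$ to
\[
\sum_{g\in\Sy_a/\Sy_\gamma}g\,x^\alpha v=\Bigl(\sum_{g\in\Sy_a/\Sy_\gamma}g\,x^\alpha g^{-1}\Bigr)v,
\]
where the monomial $x^\alpha$ has $\gamma_k$ exponents equal to $k$. Thus $\xi_\gamma$ acts by a monomial symmetric polynomial. Those with $\gamma_k=0$ for $k\ge\ell$ form a basis of $\mathrm{Sym}^{<\ell}_a$, which proves the first claim.

In the same way $\omega_{a,r}$ acts by the elementary symmetric polynomial $e_r$, so $\omega_{a,\nu}$ acts by $e_\nu$. Now $e_\nu$ is the monomial symmetric polynomial of the conjugate partition $\nu'$, plus an integral combination of those lower in the dominance order \cite[I, (2.3)]{Mac}. So the $e_\nu$, for $\nu\in\Par_a$ with fewer than $\ell$ parts, also form a basis of $\mathrm{Sym}^{<\ell}_a$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:basis}]
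Take $H=\widehat H_m$. By Propositions~\ref{prop:span} and~\ref{prop:lead}, the map $\lead$ carries a spanning family to a basis, so it is bijective. By the second part of Proposition~\ref{prop:lead}, the classes of the elementary CFDs form a basis of $\gr\Hom_{\AW}(\mu,\la)$. Hence the elementary CFDs form a basis of $\Hom_{\AW}(\mu,\la)$.

Moreover, both arrows in \eqref{lt} are bijective, since the second is injective. Therefore $\Phi$ is fully faithful.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:end}]
Symmetric polynomials are central in $\widehat H_a$, so they act on $M^{(a)}$ by pairwise commuting endomorphisms. By \eqref{mackey} and induction on the degree, every endomorphism of $M^{(a)}$ arises in this way. As $\Phi$ is faithful, $\End_{\AW}(a)$ is commutative. By Theorem~\ref{thm:basis}, the monomials in $\omega_{a,1},\dots,\omega_{a,a}$ form a basis.
\end{proof}

\section{Cyclotomic web categories and $W$-Schur algebras}\label{sec:cyc}

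In this section $\ell$ is finite and $\bfu\in\kk^\ell$. One more identity in the Hecke algebra lets us repeat the preceding proof.

\subsection{A basis theorem for $\W_\bfu$}

For $r\ge1$ and $u\in\kk$, put
\[
g_{r,u}=\sum_{i=0}^rc_i\,\omega_{r,r-i},\qquad c_i=(-1)^i\,u(u+1)\cdots(u+i-1).
\]
Following \cite{SW1}, $\W_\bfu$ is the quotient of $\AW$ by the ideal generated by the morphisms $(g_{r,u_1}\cdots g_{r,u_\ell})\otimes1_\nu$, for all $r\ge1$ and all objects $\nu$.

\begin{lemma}\label{lem:g}
The map $\Phi(g_{r,u}\otimes1_\nu)$ is left multiplication by $(x_1-u)\cdots(x_r-u)$.
\end{lemma}

\begin{proof}
Let $v\in H$ be fixed by $\Sy_r$. The morphism $\omega_{r,k}$ sends $v$ to $\sum_JY_Jv$, summed over the $k$-element subsets of $\{1,\dots,r\}$. So we must show that
\[
(x_1-u)\cdots(x_r-u)\,v=\sum_{J\subseteq\{1,\dots,r\}}c_{r-|J|}\,Y_Jv .
\]
We use induction on $r$, the case $r=0$ being trivial. Let $J\subseteq\{1,\dots,r-1\}$, and let $K$ be its complement in this set. Then $x_r$ commutes with $Y_J$, and $x_r=Y^J_r-\sum_{k\in K}(k\,r)$ by \eqref{Y}. Hence
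\[
(x_r-u)Y_Jv=Y_{J+r}\,v-(u+|K|)\,Y_Jv .
\]
Multiply by $c_{|K|}$, sum over $J$, and use $c_{i+1}=-(u+i)c_i$.
\end{proof}

\begin{theorem}\label{thm:cyc}
For $\la,\mu\in\Lst(m)$, the elementary CFDs of level $\ell$ from $\mu$ to $\la$ form a basis of $\Hom_{\W_\bfu}(\mu,\la)$. Moreover, for $H=H_{m,\bfu}$, the functor $\Phi$ induces isomorphisms
\[
\Hom_{\W_\bfu}(\mu,\la)\cong\Hom_H(M^\mu,M^\la).
\]
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:g}, $(g_{r,u_1}\cdots g_{r,u_\ell})\otimes1_\nu$ acts by a multiple of $\prod_j(x_1-u_j)$, which is zero in $H$. So $\Phi$ factors through $\W_\bfu$. Give $\W_\bfu$ the quotient filtration. Then $\lead$ factors through $\gr\Hom_{\W_\bfu}(\mu,\la)$.

Since $g_{r,u}$ is $\omega_r$ plus terms of lower degree, the full functor $\gr\AW\to\gr\W_\bfu$ kills $\omega_r^\ell\otimes1_\nu$. As $\gr\AW$ is symmetric, it also kills $1_\kappa\otimes\omega_r^\ell\otimes1_\nu$ for all $\kappa$. It therefore kills every monomial CFD that is not of level $\ell$. By Proposition~\ref{prop:span}, those of level $\ell$ span $\gr\Hom_{\W_\bfu}(\mu,\la)$.

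By Proposition~\ref{prop:lead}, $\lead$ carries this spanning family to a basis of $\overline H_{\la\mu}$, so it is bijective. Both assertions now follow as in the proof of Theorem~\ref{thm:basis}.
\end{proof}

\subsection{The $W$-Schur category}

Take a left-justified diagram of boxes whose rows have length at most $\ell$, with infinitely many rows of length exactly $\ell$, which we call full. Let $V$ be the free $\kk$-module with a basis vector $v_i$ for each box $i$. Let $e$ move each box one step to the left, killing the first column. Write $e_k$ for $e$ acting on the $k$th factor of $V^{\otimes m}$.

By \cite[Lemmas~3.3 and~3.4]{BK08}, $V^{\otimes m}$ is a right $H_{m,-\bfu}$-module, where $\Sy_m$ permutes the factors and
\begin{equation}\label{bk}
-v_\bfi x_k=v_\bfi e_k+u_{\col(i_k)}v_\bfi
+\sum_{\substack{j<k\\ \col(i_j)\ge\col(i_k)}}v_{\bfi\cdot(j\,k)}
-\sum_{\substack{j>k\\ \col(i_j)<\col(i_k)}}v_{\bfi\cdot(j\,k)} .
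\end{equation}
Here $\col(i)$ is the column of the box $i$, and our $x_k$ is the negative of the generator used in \cite{BK08}. That paper works over $\C$; the same formulas define a module over any $\kk$, by base change from $\Z[u_1,\dots,u_\ell]$.

For $\mu\in\Lst(m)$, let $T^\mu$ be spanned by the $v_\bfi$ having $\mu_j$ factors in the $j$th full row, for every $j$. It is a direct summand of $V^{\otimes m}$. The $W$-Schur category $\WSch_\bfu$ of \cite{SW1} has the same objects as $\AW$. Its morphisms $\mu\to\la$ are the module homomorphisms $T^\mu\to T^\la$ if $|\la|=|\mu|$, and are zero otherwise.

\begin{theorem}\label{thm:wschur}
The categories $\W_{-\bfu}$ and $\WSch_\bfu$ are isomorphic.
\end{theorem}

\begin{proof}
Let $H=H_{m,-\bfu}$. By Theorem~\ref{thm:cyc}, it suffices to show that $M^\mu\cong T^\mu$. Let $b_j$ be the last box of the $j$th full row. The vector
\[
v_\mu=v_{b_1}^{\otimes\mu_1}\otimes v_{b_2}^{\otimes\mu_2}\otimes\cdots
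\]
is fixed by $\Sy_\mu$, so $\sigma_\mu h\mapsto v_\mu h$ defines a homomorphism $M^\mu\to T^\mu$.

By \eqref{pbw}, $M^\mu$ has the basis $\sigma_\mu wx^\alpha$, where $w$ runs over representatives for $\Sy_\mu\backslash\Sy_m$ and $0\le\alpha_k<\ell$. Give $v_\bfi$ the degree $\sum_k(\ell-\col(i_k))$. By \eqref{bk},
\[
v_\mu wx^\alpha=\pm\,v_\mu w\,e_1^{\alpha_1}\cdots e_m^{\alpha_m}+\text{terms of lower degree}.
\]
Up to sign, these leading terms run exactly once through the standard basis of $T^\mu$: the coset of $w$ selects the rows and $\alpha$ selects the columns. So the homomorphism is bijective.
\end{proof}

\begin{rem}
Over $\C$ each $M^\mu$ is projective, and $M^{(1^m)}=H$. So Theorem~\ref{thm:cyc} shows that $\bigoplus_{\la,\mu\in\Lst(m)}\Hom_{\W_\bfu}(\mu,\la)$ is Morita equivalent to $H_{m,\bfu}$. The Morita statement over $\C$ in \cite[Theorem~D]{SW1} is obtained there by combining this fact with the equivalence of \cite[Theorem~5.10]{BK08}. We do not reprove the latter equivalence, and nothing above depends on it.
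\end{rem}

\end{document}
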